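\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\D}{\mathcal D}

\begin{document}

\title[Equilateral triangles in sets of large dimension]{An elementary proof that subsets of $\R^d$ of large Hausdorff dimension contain equilateral triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Iosevich and Liu showed that a compact set in $\R^d$, $d\ge4$, which carries a Frostman measure of exponent close enough to $d$ contains the vertices of an equilateral triangle. We give a short, self-contained proof that uses neither the Fourier transform nor a density theorem. Its ingredients are the choice of a densest cube, a union bound and one application of the Cauchy--Schwarz inequality. The proof works for all $d\ge3$ and gives an explicit threshold, independent of the Frostman constant. In $\R^3$, Hausdorff dimension $2.993$ is enough.
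\end{abstract}

\maketitle

\section{Introduction}

How large must a subset of Euclidean space be before it is forced to contain a similar copy of a prescribed finite set? When size means Lebesgue density, the model answer is the following theorem of Bourgain.

\begin{theorem}[Bourgain \cite{B86}]
Let $d\ge 2$, let $A\subset\R^d$ be a measurable set of positive upper density, and let $V$ consist of $d$ affinely independent points of $\R^d$. Then $A$ contains a congruent copy of $lV$ for every sufficiently large $l$.
\end{theorem}

When size means Hausdorff dimension, even full dimension may not suffice. Keleti \cite{K08} constructed one-dimensional subsets of the line with no three-term progression, and Falconer \cite{F92} and Maga \cite{M11} constructed two-dimensional subsets of the plane with no equilateral triangle. \L aba and Pramanik \cite{LP09} and Chan, \L aba and Pramanik \cite{CLP16} recovered these patterns under a Fourier decay hypothesis. Iosevich and Liu found that, for triangles in higher dimensions, this hypothesis can be dropped.

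\begin{theorem}[Iosevich and Liu \cite{IL19}]\label{IL}
Let $d\ge4$ and $c_\mu>0$. There is $s_0(d,c_\mu)<d$ with the following property. If $s>s_0(d,c_\mu)$ and a compact set $E\subset\R^d$ carries a Borel probability measure $\mu$ such that
\begin{equation}\label{frostman}
\mu(B(x,r))\le c_\mu r^s\qquad\text{for all }x\in\R^d,\ r>0,
\end{equation}
then $E$ contains the vertices of an equilateral triangle.
\end{theorem}

Their proof splits a count of triangles into a main term and an error. The error is handled by stationary phase on the $(2d-3)$-dimensional manifold of unit equilateral triangles with a vertex at the origin. The main term is bounded below by a Roth-type theorem from \cite{CLP16}.

The simplest earlier proof that we know is due to Iosevich and Magyar \cite{IM23}, who also reached $d=3$, removed the dependence on $c_\mu$, and treated general simplices and distance graphs. Their error estimate uses the Fourier decay of measures on circles, averaged over rotations, together with a splitting of frequencies and a truncated Schwartz mollifier. For the main term they invoke a quantitative form of Bourgain's theorem, due to Lyall and Magyar \cite{LM20}. Neither \cite{IL19} nor \cite{IM23} gives a numerical threshold.

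It is useful to compare this with vector spaces over finite fields, where explicit exponents are known (see Hart and Iosevich \cite{HI08} and Parshall \cite{P17}). There the main term comes from a constant function, so it needs no separate argument. We shall arrange for almost the same thing to happen in $\R^d$.

\subsection{Statement of results}
We prove Theorem \ref{IL} in the following stronger form.

\begin{theorem}\label{main}
Let $d\ge3$ and
$$s_0=d-\frac{\log(6/5)}{4\log(200d)}.$$
Suppose that a compact set $E\subset\R^d$ carries a Borel probability measure $\mu$ satisfying \eqref{frostman} for some $s>s_0$ and some $c_\mu<\infty$. Then there are $x,y,z\in E$ with $|x-y|=|y-z|=|z-x|>0$.
\end{theorem}

By Frostman's lemma \cite[Theorem 8.8]{Mat95}, a compact set of Hausdorff dimension greater than $s$ carries a probability measure satisfying \eqref{frostman}. The theorem therefore applies to every compact set of dimension greater than $s_0$. For $d=3$ we have $s_0<2.993$.

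\subsection{Structure of the proof}
We approximate $\mu$ by its averages $f_0,f_1,f_2,\dots$ over finer and finer grids, and proceed as follows.

\begin{itemize}
\item STEP 1: Pass to a cube in which $\mu$ is densest. After rescaling, $f_n$ is a probability density on the unit cube and $f_n\le(6/5)^n$.

\smallskip
\item STEP 2: Observe that, since $f_1\le 6/5$, a union bound shows that $f_1$ has many equilateral triangles.

\smallskip
\item STEP 3: Show that the count of triangles barely changes from $f_n$ to $f_{n+1}$, and conclude by compactness.
\end{itemize}

The geometric fact behind STEP 3 is that two equilateral triangles with a common edge can turn about that edge when $d\ge3$. The Cauchy--Schwarz inequality produces such a hinged pair. Under a random rotation and dilation, the vector joining its two free vertices is uniformly distributed in a spherical shell, and $f_{n+1}-f_n$ has a small average over a shell.

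Several of these ideas are borrowed. Rescaling to a ball of roughly maximal density appears in \cite{IM23}, where it is credited to Petridis and yields the Frostman constant $4$. Kuca, Orponen and Sahlsten \cite{KOS23} pass to a box of almost full Hausdorff content to obtain a measure that is nearly uniform at coarse scales, and deduce a gap in its spectrum. STEP 1 is a variant of these two devices. The union bound is the classical argument of Steinhaus. The telescoping and compactness arguments follow \cite{IM23}, the weight $t^{d-1}\,dt$ on side lengths is that of \cite{IL19}, and averaging one vertex over a circle goes back to \cite{B86}. What we add is two replacements. Because STEP 1 loses no constant, the union bound replaces the density theorem. Because the square is expanded in physical space, the average over a shell replaces all of the Fourier analysis.

\medskip

\noindent\textbf{Notation.}
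We fix
$$\lambda=\frac65,\qquad \tau=\frac1{40d},\qquad b=(200d)^4,$$
so that $b^{-s_0}=\lambda b^{-d}$. The exact values are unimportant: we need $\lambda$ close to $1$, $\tau$ small and $b$ a large integer. For $n\in\mathbb Z$, let $\D_n$ be the partition of $\R^d$ into the cubes $b^{-n}(k+[0,1)^d)$, $k\in\mathbb Z^d$. These partitions are nested. We write $|A|$ for the Lebesgue measure of a set $A$, and $\Ex$ for expectation.

\section{Proof of Theorem \ref{main}}

\subsection{Proof of STEP 1}
For $Q\in\D_n$, the bound $\mu(Q)\le1$ and \eqref{frostman} give
$$b^{ns_0}\mu(Q)\le\min\big\{b^{ns_0},\ c_\mu d^{s/2}\,b^{-n(s-s_0)}\big\}.$$
The right side tends to $0$ as $n\to\pm\infty$, and only finitely many cubes of each $\D_n$ meet $E$. Hence $b^{ns_0}\mu(Q)$ attains a positive maximum over all $n\in\mathbb Z$ and $Q\in\D_n$, say at $Q_0\in\D_m$. By maximality,
$$\frac{\mu(Q)}{\mu(Q_0)}\le b^{-ns_0}=\lambda^n b^{-nd}\qquad\text{for all }Q\in\D_{m+n},\ n\ge0.$$
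Restrict $\mu$ to $Q_0$, divide it by $\mu(Q_0)$, and apply to both $\mu$ and $E$ the translation and dilation taking $Q_0$ to $[0,1)^d$. Since similarities preserve equilateral triangles, we may assume from now on that $\mu$ is a probability measure on $E\cap[0,1)^d$ with $\mu(Q)\le\lambda^n|Q|$ for all $Q\in\D_n$, $n\ge0$.

For $n\geq 0$ put
$$f_n=\sum_{Q\in\D_n}\frac{\mu(Q)}{|Q|}\,\mathbf 1_Q.$$
These functions vanish outside $[0,1)^d$ and satisfy
\begin{equation}\label{fn}
0\le f_n\le\lambda^n,\qquad \int f_n=1,\qquad \int_Q(f_{n+1}-f_n)=0\quad\text{for all }Q\in\D_n.
\end{equation}

\subsection{Proof of STEP 2}
Let $T=tU$, where $U\in O(d)$ is chosen according to Haar probability measure and, independently, $t\in[\tau,2\tau]$ is chosen with density proportional to $t^{d-1}$. Take an equilateral triangle $(p_1,p_2,p_3)$ of side $1$ in $\R^d$. For bounded real Borel functions $f,g,h$ vanishing outside $[0,1)^d$, define
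$$\Lambda(f,g,h)=\Ex_T\int_{\R^d}f(x+Tp_1)\,g(x+Tp_2)\,h(x+Tp_3)\,dx,\qquad \Lambda(f)=\Lambda(f,f,f).$$

\emph{The form $\Lambda$ does not depend on the choice of $(p_1,p_2,p_3)$.} Indeed, any other choice has vertices $Vp_i+z$ for some $V\in O(d)$ and $z\in\R^d$. Translating $x$ removes $z$, and $TV$ has the same distribution as $T$. In particular we may permute the $p_i$, so $\Lambda$ is symmetric in $f,g,h$.

Now choose $p_1=0$, so that $|Tp_i|\le2\tau$ for $i=1,2,3$. The function $F=f_1/\lambda$ takes values in $[0,1]$ and has integral $5/6$. Each of the functions $F(\cdot+Tp_i)$ vanishes outside the cube $[-2\tau,1+2\tau]^d$, whose volume is $(1+4\tau)^d\le e^{1/10}<9/8$. We integrate over this cube the inequality
$$a_1a_2a_3\ge a_1+a_2+a_3-2,\qquad a_1,a_2,a_3\in[0,1],$$
with $a_i=F(x+Tp_i)$, and then average in $T$. The result is
\begin{equation}\label{mainterm}
\Lambda(f_1)\ge\Lambda(F)\ge3\cdot\frac56-2\cdot\frac98=\frac14.
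\end{equation}

\subsection{Proof of STEP 3}
We use the following estimate, which is proved in Section \ref{sec:hinge}.

\begin{lemma}\label{hinge}
Let $f,g,h:\R^d\to[-1,1]$ be Borel functions vanishing outside $[0,1)^d$, and suppose that $\int_Qh=0$ for every $Q\in\D_n$. Then
$$|\Lambda(f,g,h)|\le3d\,b^{-n/4}.$$
\end{lemma}

Let $h_n=f_{n+1}-f_n$. Since $\Lambda$ is trilinear and symmetric,
$$\Lambda(f_{n+1})-\Lambda(f_n)=\Lambda(f_{n+1},f_{n+1},h_n)+\Lambda(f_{n+1},f_n,h_n)+\Lambda(f_n,f_n,h_n).$$
By \eqref{fn}, the lemma applies to each term once its three arguments are divided by $\lambda^{n+1}$. As $\lambda^3<2$ and $b^{1/4}=200d$, we obtain
$$|\Lambda(f_{n+1})-\Lambda(f_n)|\le3\cdot2^{n+1}\cdot3d\,(200d)^{-n}=18d\,(100d)^{-n}.$$
Summing over $n\ge1$ and using \eqref{mainterm}, we find that
$$\Lambda(f_N)\ge\frac14-\frac{18d}{100d-1}>0\qquad\text{for every }N\ge1.$$

Thus for each $N$ there is an equilateral triangle, with side length in $[\tau,2\tau]$, at whose vertices $f_N$ is positive. Each vertex lies in a cube of $\D_N$ of positive $\mu$-measure, and hence within $\sqrt d\,b^{-N}$ of $E$. Since $E$ is compact, a subsequence of these triangles converges to an equilateral triangle with vertices in $E$ and side length at least $\tau$. This proves Theorem \ref{main}. \qed

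\section{Proof of Lemma \ref{hinge}}\label{sec:hinge}

The cancellation of $h$ enters through the next bound, proved in Section \ref{sec:shell}.

\begin{lemma}\label{shell}
Let $h$ be as in Lemma \ref{hinge}, and put $\eta=80\,d^{5/2}b^{-n}$. Then
$$|\Ex_T\,h(x+Tw)|\le\frac{\eta}{|w|}\qquad\text{for all }x,w\in\R^d,\ w\ne0.$$
\end{lemma}

The left side is also at most $1$, so it is at most $(\eta/|w|)^{1/2}$.

Since $d\ge3$, we can use the standard basis vectors $e_1,e_2,e_3$ to define
$$p_1=-\tfrac12e_1,\qquad p_2=\tfrac12e_1,\qquad q_\theta=\tfrac{\sqrt3}2\,(e_2\cos\theta+e_3\sin\theta).$$
For every $\theta$ the triangle $(p_1,p_2,q_\theta)$ is equilateral of side $1$, and so may be used to compute $\Lambda$. Averaging over a uniformly distributed $\theta\in[0,2\pi)$ gives
$$\Lambda(f,g,h)=\Ex_T\int f(x+Tp_1)\,g(x+Tp_2)\,\big[\Ex_\theta\,h(x+Tq_\theta)\big]\,dx.$$
Apply the Cauchy--Schwarz inequality in $(T,x)$, noting that $\int f(x+Tp_1)^2g(x+Tp_2)^2\,dx\le1$. Then expand the square with an independent copy $\theta'$ of $\theta$, and translate $x$ by $Tq_{\theta'}$. This yields
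\begin{align*}
\Lambda(f,g,h)^2
&\le\Ex_T\int\big[\Ex_\theta\,h(x+Tq_\theta)\big]^2\,dx\\
&=\Ex_{\theta,\theta'}\int h(x)\;\Ex_T\,h\big(x+T(q_\theta-q_{\theta'})\big)\,dx\\
&\le\eta^{1/2}\;\Ex_{\theta,\theta'}\,|q_\theta-q_{\theta'}|^{-1/2},
\end{align*}
where the last line uses Lemma \ref{shell} and $\int|h|\le1$.

The angle between $q_\theta$ and $q_{\theta'}$ is $\pi u$, with $u$ uniformly distributed in $[0,1]$, and $|q_\theta-q_{\theta'}|=\sqrt3\sin(\pi u/2)\ge u$. The last expectation is therefore at most $\int_0^1u^{-1/2}\,du=2$. Hence, for $d\ge3$,
$$\Lambda(f,g,h)^4\le4\eta=320\,d^{5/2}b^{-n}\le(3d)^4b^{-n},$$
which is the required bound. \qed

\section{Proof of Lemma \ref{shell}}\label{sec:shell}

By polar coordinates and the choice of the distribution of $t$, the point $x+Tw$ is uniformly distributed in the shell
$$A=\{y\in\R^d:\ \tau|w|\le|y-x|\le2\tau|w|\}.$$
So $\Ex_T\,h(x+Tw)=|A|^{-1}\int_Ah$. The cubes of $\D_n$ contained in $A$ contribute nothing to this integral. If $y\in A$ lies in any other cube of $\D_n$, then $|y-x|$ is within $\sqrt d\,b^{-n}$ of $\tau|w|$ or of $2\tau|w|$. Since $|h|\le1$, it follows that $|\Ex_T\,h(x+Tw)|$ is at most the probability that $t$ lies within $\sqrt d\,b^{-n}/|w|$ of an endpoint of $[\tau,2\tau]$. On this interval the density of $t$ is
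$$\frac{d\cdot t^{d-1}}{(2^d-1)\,\tau^d}\le\frac d\tau=40d^2,$$
so the probability is at most $2\cdot40d^2\cdot\sqrt d\,b^{-n}/|w|=\eta/|w|$. \qed

\end{document}
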